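# Thermal decay of superflow through a smooth barrier in a ring trap: the rate beyond the Kramers approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the rate of thermally activated phase slips in a ring-trapped Bose gas with a smooth repulsive barrier, without assuming that the energy barrier exceeds the temperature. When only the lowest transverse mode is open under the barrier, generalized hydrodynamics reduces the problem to one integral equation at any interaction strength. Small currents then obey an exact Arrhenius law whose activation energy is a Yang–Yang dressed energy. For a weakly interacting condensate in a three-dimensional trap, we obtain the small-current rate in closed form for every barrier height. At finite current we obtain an expansion to all orders in the temperature, which gives a cutoff-independent prefactor and the first correction to the Kramers formula. We also calculate the lifetime under the combined action of phase slips and three-body losses.

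## I. INTRODUCTION

A ring-shaped Bose-Einstein condensate (BEC) with a repulsive barrier is the simplest atomic circuit that supports a persistent current. At finite temperature the current decays through thermally activated phase slips (TAPS) [1,2], each of which changes the winding number $W$ by one. Kumar *et al.* [3] measured the lifetime of the $W=1$ state at NIST and found a strong dependence on the temperature $T$ and the barrier strength $U_0$.

Kunimi and Danshita [4] evaluated the TAPS rate for this experiment numerically from the Kramers formula

$$
\Gamma=\Gamma_--\Gamma_+,\qquad
\Gamma_\pm\simeq\frac{|\epsilon_{\rm DI}|}{2\pi}\,{\prod_n}'\sqrt{\frac{\lambda^{\rm s\pm}_n}{|\lambda^{\rm u}_n|}}\;e^{-E_{\rm B}^\pm/T}. \tag{1}
$$

Here $\Gamma_-$ and $\Gamma_+$ are the rates of slips that lower and raise $W$, and $E_{\rm B}^\pm$ are the energy barriers. The unstable mode has frequency $\epsilon_{\rm DI}$, and the product runs over the nonzero Hessian eigenvalues of the stable and unstable states. We set $\hbar=m=k_{\rm B}=1$. They found a rate far below the measured one, and showed that TAPS become observable when the energy barrier is lowered. They also proposed that three-body losses and thermal effects act together.

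Their calculation has three limitations. Equation (1) requires $E_{\rm B}^\pm\gg T$, and its error is unknown where the decay is observable. The prefactor was computed only in a quasi-two-dimensional (quasi-2D) model. The combined effect of losses and temperature was not calculated.

Classical-field simulations [5–7] go beyond Eq. (1) for particular parameters, and Ref. [6] traced the decay in a 1D ring to the reflection of thermal solitons. Analytic theories of TAPS, including recent ones [8,9], rest on a saddle-point approximation. We know of no rate formula for an interacting condensate that covers all values of $E_{\rm B}/T$.

Here we remove the three limitations for a smooth barrier with one open transverse mode. The main results are Eqs. (10)–(12), (18), (21), and (25). The conditions under which they hold do not cover the NIST experiment.

We use several existing ideas. Backscattering of holes is a known source of resistance in quantum wires [10]. Hübner [11] showed that stationary solutions of generalized hydrodynamics (GHD) near a smooth impurity follow an effective Hamiltonian. The classical-field limit of the Yang–Yang equation is given in Ref. [12]. Related equations for random matrices and lattice models have been reduced to Riccati equations [13,14]. Our contribution is to obtain the phase-slip rates from GHD and to solve for them.

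Section II specifies the model. Section III A treats arbitrary coupling, and Sec. III B treats the weakly interacting BEC. Section IV is a summary, and two appendices complete the derivations.

## II. MODEL AND METHODS

We consider a ring of radius $R$ with transverse frequencies $\omega_{\rm r}$ and $\omega_z$. The coordinate along the ring is $y$, and the barrier is $U_0e^{-2y^2/w^2}$. We use only that it has a single smooth maximum, with curvature $\omega_y^2=4U_0/w^2$. We call the region near this maximum the link. The rest of the ring may be a three-dimensional (3D) condensate.

In the link, atoms in the lowest transverse mode form a Lieb–Liniger gas [15],

$$
H=\int dy\left[\tfrac12\partial_y\psi^\dagger\partial_y\psi+V(y)\psi^\dagger\psi+\tfrac g2\psi^\dagger\psi^\dagger\psi\psi\right],
\qquad g=2a_{\rm s}\sqrt{\omega_{\rm r}\omega_z}. \tag{2}
$$

Here $a_{\rm s}$ is the scattering length and $V=U_0e^{-2y^2/w^2}+(\omega_{\rm r}+\omega_z)/2+\Sigma_\perp$.

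The term $\Sigma_\perp$ is the Hartree–Fock shift due to the excited transverse modes. The mode $(j,k)$ has gap $\Delta_{jk}=j\omega_{\rm r}+k\omega_z$ and density $n_{jk}=\sqrt{T/2\pi}\sum_{l\ge1}l^{-1/2}e^{-l\Delta_{jk}/T}$. It contributes $2ga_ja_kn_{jk}$, where $a_j=4^{-j}\binom{2j}{j}$ is the normalized overlap of the oscillator densities. Since $\sum_ja_jz^j=(1-z)^{-1/2}$,

$$
\Sigma_\perp=2g\sqrt{\frac T{2\pi}}\sum_{l\ge1}\frac1{\sqrt l}
\left[\frac1{\sqrt{(1-e^{-l\omega_{\rm r}/T})(1-e^{-l\omega_z/T})}}-1\right]. \tag{3}
$$

We assume the following.

1. The local chemical potential $\nu$ at the barrier top is small compared with the transverse gap $\omega=\min(\omega_{\rm r},\omega_z)$.
2. The link is long compared with the microscopic lengths, but short compared with the mean free path for collisions that break integrability.
3. The rest of the ring is a superfluid reservoir at temperature $T$, with its normal component at rest. It thermalizes outgoing excitations and determines the current $I$ at given $W$.

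Power counting shows that the first two conditions are compatible in a weakly interacting 3D trap. Put $\theta=gT$ and $\eta=\theta^{2/3}/\omega$. A black soliton has $E_{\rm B}/T=4\nu^{3/2}/3\theta$, so any fixed value of $E_{\rm B}/T$ corresponds to $\nu\sim\eta\omega$. Condition 1 therefore follows when $a_{\rm s}\to0$ at fixed temperature and trap frequencies. The shift (3) is of order $\eta^{1/2}\nu$, and the terms omitted from Eq. (2) are at most of relative order $\eta$.

Slow atoms in excited modes exert a force of order $\nu^{3/2}$ on a soliton, whose momentum is of order $\nu/g$. The resulting relaxation rate is of order $g\sqrt\nu\sim\eta\nu$. Condition 2 thus becomes $\eta\nu\ll\omega_y\ll\nu$.

Under condition 2 the link is described by Euler-scale GHD [16–18]. The densities $\rho_{\rm p}(y,\lambda)$ of quasiparticles and $\rho_{\rm h}(y,\lambda)$ of holes with rapidity $\lambda$ obey

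$$
\partial_t\rho_{\rm p}+\partial_y(v_{\rm e}\rho_{\rm p})-V'\partial_\lambda\rho_{\rm p}=0, \tag{4}
$$

$$
\rho_{\rm p}+\rho_{\rm h}=\frac1{2\pi}+K*\rho_{\rm p},\qquad
v_{\rm e}(\rho_{\rm p}+\rho_{\rm h})=\frac\lambda{2\pi}+K*(v_{\rm e}\rho_{\rm p}). \tag{5}
$$

Here $v_{\rm e}$ is the effective velocity, $K(\lambda)=g/[\pi(g^2+\lambda^2)]$, and $*$ denotes convolution in $\lambda$. Below, "exact" means exact within Eqs. (4) and (5) with thermal reservoirs.

We consider stationary flows in which $v_{\rm e}$ changes sign once as a function of $\lambda$. This property holds in equilibrium [19], and the finite-current solution of Sec. III B 3 also has it.

## III. RESULTS

### A. Results for arbitrary coupling

#### 1. Stationary flow

In a stationary state, Eq. (4) allows us to define a function $G$ by $\partial_\lambda G=2\pi v_{\rm e}\rho_{\rm p}$ and $\partial_yG=2\pi V'\rho_{\rm p}$. We then set

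$$
S=\frac{\lambda^2}2+V-G+K*G. \tag{6}
$$

The additive constant in $G$ drops out because $\int K\,d\lambda=1$. Equation (5) gives

$$
\partial_\lambda S=2\pi v_{\rm e}\rho_{\rm h},\qquad \partial_yS=2\pi V'\rho_{\rm h}. \tag{7}
$$

Thus $G/2\pi$ and $S/2\pi$ are the stream functions of quasiparticles and holes. Both are constant along the trajectories $\dot y=v_{\rm e}$, $\dot\lambda=-V'$. So is the ratio $b=\rho_{\rm p}/\rho_{\rm h}$, and $dG=b\,dS$.

We label the upstream side $y<0$ by $+$ and the downstream side by $-$. The sum $S+G$ is, up to a constant, the dressed excitation energy in the laboratory frame. Thermal weights for the excitations arriving from either side therefore mean $b\propto e^{-(S+G)/T}$. It follows that $db=-b(1+b)\,dS/T$, or

$$
b_\pm(S)=\frac1{e^{(S-\mu_\pm)/T}-1}. \tag{8}
$$

At large $|\lambda|$ the quasiparticles are free atoms and $S\to\lambda^2/2+V$. Hence the integration constants $\mu_\pm$ are the chemical potentials on the two sides.

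At $y=0$, let $v_{\rm e}$ vanish at $\lambda_*$. The function $S(0,\lambda)$ takes its minimum $S_*$ there. A quasiparticle that leaves $y=0$ toward the left has $\lambda<\lambda_*$, and its rapidity decreases while $y<0$. It cannot return with $\lambda>\lambda_*$. All right movers at $y=0$ therefore come directly from the upstream reservoir, and likewise all left movers come from the downstream one. Consequently

$$
\partial_\lambda G=b_\pm(S)\,\partial_\lambda S\qquad(y=0,\ \lambda\gtrless\lambda_*). \tag{9}
$$

Equations (6) and (9) form a closed equation for $S(0,\lambda)$. The barrier enters only through $V(0)$.

#### 2. Phase-slip rates and lifetime

Away from the barrier top the gas is degenerate, and the rapidities fill a sea containing few holes. At weak coupling these holes are dark solitons [20]. Moving a hole from one edge of the sea to the other shifts every Bethe quantum number by one, which changes $W$ by one. A hole reflected on the downstream side lowers $W$, and one reflected on the upstream side raises it. A transmitted hole returns to its original edge.

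Since $S$ is conserved, an incoming hole is reflected exactly when $S<S_*$. The lowest incoming value of $S$ is $\mu_\pm$, because $b\to\infty$ deep in the sea of the reservoir. By Eq. (7), the flux of holes in an interval $dS$ is $dS/2\pi$. We obtain

$$
\boxed{\;\Gamma_\pm=\frac{S_*-\mu_\pm}{2\pi}\;} \tag{10}
$$

The net rate is $\Gamma=(\mu_+-\mu_-)/2\pi$, as the Josephson–Anderson relation requires. It remains well defined when individual slips overlap in time.

The current is $I=\int v_{\rm e}\rho_{\rm p}\,d\lambda=\int_{S_*}^\infty(b_+-b_-)\,dS/2\pi$. Performing the integral gives an exact relation between the two rates,

$$
\frac{1-e^{-2\pi\Gamma_-/T}}{1-e^{-2\pi\Gamma_+/T}}=e^{2\pi I/T}. \tag{11}
$$

In equilibrium, $\mu_\pm=\mu$. Writing $b=e^{-\varepsilon/T}$, we have $S-\mu=T\ln(1+e^{\varepsilon/T})$ and $G=-T\ln(1+e^{-\varepsilon/T})$. Equation (6) becomes the Yang–Yang equation [19],

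$$
\varepsilon(\lambda)=\frac{\lambda^2}2+V(0)-\mu-T\,K*\ln(1+e^{-\varepsilon/T}).
$$

Both rates then equal $\Gamma_0=(T/2\pi)\ln(1+e^{\varepsilon(0)/T})$.

To first order in $\mu_+-\mu_-$, the current is $I=b(S_*)\Gamma$, so $\Gamma=Ie^{\varepsilon(0)/T}$. A long ring with $N$ superfluid atoms carries $I=NW/2\pi R^2$. The mean winding number therefore decays exponentially, with lifetime $\tau$ given by

$$
\boxed{\;\frac1\tau=\frac{N}{2\pi R^2}\,e^{\varepsilon(0)/T}\;} \tag{12}
$$

No expansion in $g$ or $T/E_{\rm B}$ has been made. The result also holds when the barrier exceeds the chemical potential.

### B. Results for a weakly interacting condensate

#### 1. Reduction to a Riccati equation

We now take $g\to0$ with $\lambda^2\sim\nu\sim\theta^{2/3}\ll T$. Let $\mu=(\mu_++\mu_-)/2$, and at $y=0$ define

$$
\mathcal E_\pm=S-\mu_\pm,\qquad p=\theta\,\partial_\lambda\ln\mathcal E_\pm\qquad(\lambda\gtrless\lambda_*).
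$$

Then $\Gamma_\pm=\mathcal E_\pm(\lambda_*)/2\pi$, and $p$ has the sign of $\lambda-\lambda_*$.

The operator $1-K*$ has Fourier symbol $1-e^{-g|k|}\simeq g|k|$. It therefore reduces to $g\mathcal H\partial_\lambda$, where $\mathcal Hp=\pi^{-1}{\rm P}\!\int p(\lambda')\,d\lambda'/(\lambda-\lambda')$.

We split $b_\pm$ into $T/\mathcal E_\pm$ and a bounded remainder. The remainder matters only at $\lambda'\sim\sqrt T$, where $\mathcal E_\pm\simeq\lambda'^2/2$. It adds to $S$ the constant

$$
\Sigma_0=\frac g\pi\int d\lambda'\left[\frac1{e^{\lambda'^2/2T}-1}-\frac{2T}{\lambda'^2}\right]=2g\,\zeta(\tfrac12)\sqrt{\frac T{2\pi}}.
$$

Equations (6) and (9) reduce to

$$
S-\mu=\frac{\lambda^2}2-\nu-\mathcal Hp, \tag{13}
$$

$$
\nu=\mu-U_0-\frac{\omega_{\rm r}+\omega_z}2-\Sigma,\qquad\Sigma=\Sigma_\perp+\Sigma_0. \tag{14}
$$

Equation (11) becomes $\Gamma_-/\Gamma_+=e^{2\pi I/T}$, which is equivalent to ${\rm P}\!\int p\,d\lambda=2\pi gI$.

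Consider the function

$$
u(z)=\frac{z^2}2-\nu+\frac1\pi\int\frac{p(\lambda)\,d\lambda}{\lambda-z},
$$

which is analytic for ${\rm Im}\,z>0$. By Eq. (13), its boundary value is $u=\mathcal E_\pm\pm\pi\Gamma+ip$. Hence, on the real axis,

$$
{\rm Im}\,(u^2-2i\theta u')=2p\,(\mathcal E_\pm\pm\pi\Gamma)-2\theta\mathcal E_\pm'=2\pi\Gamma|p|.
$$

At large $|\lambda|$ we have $p\simeq2\theta/\lambda$, so $u=z^2/2-\nu+(2i\theta-2gI)/z+O(z^{-2})$. The imaginary part on the axis and the growth at infinity determine $u^2-2i\theta u'$ up to a real constant $C$:

$$
u^2-2i\theta u'=Q(z)+2\Gamma\int\frac{|p(\lambda)|\,d\lambda}{\lambda-z}, \tag{15}
$$

$$
Q(z)=\left(\frac{z^2}2-\nu\right)^2-2gIz+C. \tag{16}
$$

The last term of Eq. (15) vanishes at zero current and is exponentially small for a metastable current. In both cases the integral equation becomes an ordinary differential equation.

#### 2. Lifetime at arbitrary barrier height

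Let $f(s)>0$ be the lowest eigenfunction, regular at $s=0$, of

$$
-4\theta^2(sf')'+(s^2-2\nu s)f=Cf,\qquad s\ge0. \tag{17}
$$

This is the transfer-operator equation of the classical field [21], with $s=g|\psi|^2$. In Appendix A we construct the solution of Eq. (13) at $I=0$ from $f$ and prove that it is unique. The result is

$$
\boxed{\;\Gamma_0=\frac{\theta^2}{\pi}\left[\frac{f(0)}{\int_0^\infty f\,ds}\right]^2,\qquad
\frac1\tau=\frac{N\,\Gamma_0}{R^2T}\;} \tag{18}
$$

for every real $\nu$.

The function $f$ is proportional to the thermal distribution of the field at the free end of a half-infinite uniform gas. If $\mathcal P(n)$ denotes the probability density of $n=|\psi|^2$ there, then $\Gamma_0=T^2\mathcal P(0)^2/\pi$. The slip rate is thus fixed by a static probability of finding a node.

For $\nu\to-\infty$ we have $f\propto\exp(-s\sqrt{|\nu|/2}/\theta)$, which gives the ideal-gas value $\Gamma_0=|\nu|/2\pi$. We next treat the opposite, activated limit, allowing a finite current.

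#### 3. Energy barrier and prefactor

We let $\theta\to0$ at fixed $\nu>0$ and $gI$, on the metastable branch where $\Gamma_\pm$ are exponentially small. To all orders in $\theta$, the right side of Eq. (15) is then $Q$. Where $Q<0$, the function $\mathcal E_\pm$ is exponentially small, and the real part of Eq. (15) reads

$$
p^2-2\theta p'=-Q. \tag{19}
$$

At leading order $p=\pm\sqrt{-Q}$. Between these two values Eq. (19) gives $p'<0$. Hence $p$ can pass from negative to positive values only where the two roots meet, and $Q$ must have a double zero at leading order.

Calling this zero $-v$ and matching coefficients in Eq. (16), we find $-Q=p_0^2-\delta$, where $\delta\to0$ as $\theta\to0$ and

$$
p_0=(\lambda+v)\sqrt{c^2-\tfrac14(\lambda-v)^2},\qquad
\nu=c^2+\frac{v^2}2,\qquad gI=c^2v,\qquad |v|<c. \tag{20}
$$

These are the Bernoulli and continuity relations for a flow with velocity $v$ and sound velocity $c$ at the barrier top. They have a subsonic solution for $\nu>\nu_{\rm c}=\frac32(gI)^{2/3}$.

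Equation (19) can now be solved recursively in $\theta$. With $\kappa=\sqrt{c^2-v^2}$, the calculation in Appendix B gives

$$
\boxed{\;\Gamma_\pm=\frac{2\kappa^3}{\pi c}
\left[1-\frac{17c^4+78c^2v^2+2v^4}{24\,c^2\kappa^5}\,\theta+O(\theta^2)\right]e^{-E_{\rm B}^\pm/T}\;} \tag{21}
$$

$$
E_{\rm B}^-=\frac1g\left[\frac43\kappa^3+2v^2\kappa-2vc^2\arccos\frac vc\right],\qquad
E_{\rm B}^+=E_{\rm B}^-+2\pi I. \tag{22}
$$

The exponent is the Langer–Ambegaokar barrier [1]. The prefactor contains neither a damping constant nor the barrier width. At $v=0$, the bracket in Eq. (21) is $1-17T/18E_{\rm B}+\cdots$.

#### 4. Comparison with the Kramers formula

As an independent check, we evaluate Eq. (1) for the model (2) at vanishing current. The unstable state is the black soliton $\Phi=(c/\sqrt g)\tanh cy$. Its Hessian has the two blocks

$$
L_{\rm a}=-\tfrac12\partial_y^2+2c^2-3c^2{\rm sech}^2cy,\qquad
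L_{\rm p}=-\tfrac12\partial_y^2-c^2{\rm sech}^2cy.
$$

Both potentials are reflectionless. Relative to the state without the soliton, the determinant of $L_{\rm a}+z$ is

$$
\frac{(k-c)(k-2c)}{(k+c)(k+2c)}\simeq\frac z{24c^2},\qquad k^2=4c^2+2z.
$$

For $L_{\rm p}+z$ the ratio is $(k-c)/(k+c)$ with $k^2=2z$, and its modulus tends to one as $z\to0$.

The barrier lifts the translation mode of $L_{\rm a}$. Displacing the soliton by $X$ costs an energy $c\omega_y^2X^2/g$. Since $\int\Phi'^2dy=4c^3/3g$, the eigenvalue of this mode is $3\omega_y^2/4c^2$. The unstable frequency is $|\epsilon_{\rm DI}|=\omega_y/\sqrt2$ [22]. The prefactor in Eq. (1) is therefore

$$
\frac{\omega_y}{2\pi\sqrt2}\sqrt{\frac{24c^2}{3\omega_y^2/4c^2}}=\frac{2c^2}\pi, \tag{23}
$$

in agreement with the leading term of Eq. (21). Extrapolated to $\nu=0$, this Kramers rate would vanish, whereas the exact rate (18) is positive.

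The excited transverse modes enter through $\Sigma_\perp$. Equation (22) gives $(\partial E_{\rm B}^\pm/\partial\nu)_I=2\kappa/g$, so to first order they multiply the rate by $\exp(2\kappa\Sigma_\perp/\theta)$.

The classical product in Eq. (1), taken at fixed chemical potential, corresponds to replacing $n_{jk}$ by $T/\sqrt{2\Delta_{jk}}$. Because $a_j\simeq(\pi j)^{-1/2}$, the sum for $\Sigma_\perp$ would then diverge. It grows as the logarithm of the energy cutoff in quasi-2D and as its square root in 3D. The Bose occupations in Eq. (3) make the 3D prefactor finite.

#### 5. Three-body loss

Three-body losses act mainly in the dense part of the ring, where they slowly lower $\mu$. For a Thomas–Fermi ring with peak density $n_0$, we have $\dot N=-L_3n_0^2N/2$ and $N\propto n_0^2\propto\mu^2$, where $L_3$ is the loss coefficient. Hence

$$
\mu(t)=\mu(0)\,(1+t/t_3)^{-1/2},\qquad t_3=\frac2{L_3n_0(0)^2}.
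$$

We keep $T$ fixed and take the loss to be slow compared with the passage through the link. The decay of a state prepared with $W=1$ is then described by

$$
P(t)=\exp\left[-\int_0^t\Gamma\,dt'\right], \tag{24}
$$

with $\Gamma$ evaluated at the current of that state. For $2\pi I\ll T$, $P$ is the mean winding number, and Eq. (18) supplies $\Gamma=1/\tau$ at every barrier height. For $2\pi I\gg T$, reverse slips are negligible, and Eq. (24) gives the survival probability for any initial $W$.

In the activated regime, $\Gamma$ grows by a factor $e$ in the time

$$
t_\times=\frac{T}{|\dot E_{\rm B}^-|}=\frac\theta{2\kappa|\dot\mu|}.
$$

The accompanying drift of $I$ changes $t_\times$ by a relative amount $O(\nu/\mu)$. If $\Gamma t_\times\gg1$ initially, the current decays exponentially before the losses matter.

In the opposite case, the integral in Eq. (24) is dominated by its upper limit and equals $\Gamma(t)t_\times[1+O(T/E_{\rm B}^-)]$. Then $P$ falls within a window of width $t_\times$ around a time $t_{\rm d}$, determined by

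$$
E_{\rm B}^-(t_{\rm d})=T\Lambda,\qquad
\Lambda=\ln\frac{\theta\kappa^2(1-e^{-2\pi I/T})}{\pi c\,|\dot\mu|}\gg1. \tag{25}
$$

For $v\ll c$ we have $E_{\rm B}^-\simeq4\nu^{3/2}/3g$. Near the critical current, $E_{\rm B}^-\simeq4\kappa^5/15gc^2$, with $c^2\simeq2\nu_{\rm c}/3$ and $\kappa^4\simeq4\nu_{\rm c}(\nu-\nu_{\rm c})$. The current therefore decays when

$$
\mu(t_{\rm d})\simeq U_0+\frac{\omega_{\rm r}+\omega_z}2+\Sigma+
\begin{cases}
(3gT\Lambda/4)^{2/3}, & v\ll c,\\[2pt]
\nu_{\rm c}+\frac14\,\nu_{\rm c}^{-1/5}(5gT\Lambda/2)^{4/5}, & c-v\ll c.
\end{cases} \tag{26}
$$

As $T\to0$, the second line reduces to the loss-driven arrival at the critical current, which is the mechanism found in Ref. [4]. Equations (25) and (26) give its temperature dependence without adjustable parameters.

#### 6. Discussion

The NIST experiment is outside the domain of these results. For the parameters used in Ref. [4] and $U_0=0.7\mu$, the scales $\nu$, $\omega_{\rm r}$, and $\omega_y$ are all about $2\pi\times0.3$ kHz. Neither condition 1 nor condition 2 holds. We therefore do not resolve the discrepancies discussed in Refs. [4,7].

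A tighter trap with a wider barrier would allow a test. Take $^{23}$Na with $\omega_{\rm r}=\omega_z=2\pi\times2$ kHz, $T=50$ nK, $U_0=2\pi\times1$ kHz, and $w=30\,\mu$m. Then $\eta\simeq0.03$ and $\omega_y\simeq2\pi\times44$ Hz. At $\nu=2\pi\times200$ Hz we have $\nu/\omega=0.1$, $\omega_y/\nu\simeq0.2$, and $E_{\rm B}/T\simeq7$. Equation (21) gives $\Gamma_0$ of order $1\ {\rm s}^{-1}$, with a correction of about $-14\%$ to the Kramers value. We have not calculated the corrections in $\nu/\omega$ and $\omega_y/\nu$, which a precise comparison at these values would need.

## IV. SUMMARY

We have expressed the phase-slip rates of a smooth single-mode link through the stream function of Lieb–Liniger holes. For small currents this gives the lifetime (12) at any coupling and temperature.

For a weakly interacting BEC, the problem reduces to a Riccati equation. Its solution gives the small-current rate (18) for every barrier height and the expansion (21) at any subcritical current. The Kramers formula is the first term of that expansion, and the transverse modes of the 3D trap contribute an explicit finite factor. With three-body losses included, these rates give the temperature dependence of the decay time, Eq. (25).

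Narrow barriers and links with several open modes remain to be treated.

## APPENDIX A: SOLUTION AT ZERO CURRENT

At $I=0$, Eq. (13) reads

$$
\mathcal E=\frac{\lambda^2}2-\nu-\theta\,\mathcal H(\ln\mathcal E)'. \tag{A1}
$$

We seek a smooth positive solution with $\mathcal E\sim\lambda^2/2$ at infinity.

There is at most one. For two solutions, $d=\ln(\mathcal E_1/\mathcal E_2)$ vanishes at infinity and satisfies

$$
\mathcal E_1-\mathcal E_2=-\frac\theta\pi\,{\rm P}\!\int\frac{d(\lambda)-d(\lambda')}{(\lambda-\lambda')^2}\,d\lambda'.
$$

At a positive maximum of $d$, the left side is positive and the right side is not. Hence $d\le0$, and exchanging the two solutions gives $d=0$.

To construct the solution, we use a transform of the kind known to relate radial and one-dimensional quartic oscillators [23]:

$$
F(\lambda)=\int_0^\infty f(s)\,e^{ks}\,ds,\qquad k=\frac{i\lambda}{2\theta}.
$$

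The function $F$ is entire because $f$ decays faster than any exponential. Integration by parts gives $\int(sf')'e^{ks}ds=kF+k^2\partial_kF$. Equation (17) therefore becomes

$$
-4\theta^2F''=2i\theta(\lambda^2-2\nu)F'+(2i\theta\lambda+C)F.
$$

Consequently $Y=F\exp[i(\lambda^3/6-\nu\lambda)/2\theta]$ satisfies

$$
-4\theta^2Y''=\left[(\lambda^2/2-\nu)^2+C\right]Y. \tag{A2}
$$

A further integration by parts gives

$$
-kF=f(0)+\int_0^\infty f'(s)\,e^{ks}\,ds. \tag{A3}
$$

Thus $F\sim2i\theta f(0)/\lambda$ as $|\lambda|\to\infty$ in the closed upper half-plane, locally uniformly in $\nu$.

Equation (A2) has real coefficients, so its flux is constant on the real axis. Evaluating the flux at infinity gives

$$
2\theta\,{\rm Im}(\bar YY')=\left(\frac{\lambda^2}2-\nu\right)|F|^2+2\theta\,{\rm Im}(\bar FF')=2\theta^2f(0)^2>0. \tag{A4}
$$

In particular, $F$ has no real zeros.

It has none in the upper half-plane either. For $\nu\le0$, the function $s^2-2\nu s-C$ is increasing. Since $sf'$ vanishes at both ends, Eq. (17) shows that $sf'$ first decreases and then increases, so $f'<0$. For ${\rm Im}\,\lambda>0$, the integral in Eq. (A3) then has modulus less than $f(0)$, and $F\ne0$. As $\nu$ increases continuously, a zero could enter the upper half-plane only through the real axis or from infinity. Equations (A3) and (A4) exclude both.

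It follows that $u=-2i\theta Y'/Y$ is analytic in the closed upper half-plane, with $u-\lambda^2/2+\nu=O(1/\lambda)$. The Kramers–Kronig relation gives ${\rm Re}\,u=\lambda^2/2-\nu-\mathcal H\,{\rm Im}\,u$. By Eq. (A4),

$$
\mathcal E\equiv{\rm Re}\,u=\frac{2\theta^2f(0)^2}{|F|^2},\qquad
{\rm Im}\,u=-\theta(\ln|F|^2)'=\theta(\ln\mathcal E)'.
$$

Hence $\mathcal E$ solves Eq. (A1). Setting $\Gamma_0=\mathcal E(0)/2\pi$ gives the first formula in Eq. (18). The second follows from Eq. (12), since $e^{\varepsilon(0)/T}\simeq\mathcal E(0)/T$ at weak coupling.

## APPENDIX B: EXPANSION AT FINITE CURRENT

We set $c=1$ and treat $\lambda>\lambda_*$. The other side follows from $(\lambda,v)\to(-\lambda,-v)$. Put

$$
x=\frac{\lambda+v}2,\qquad r=\sqrt{\kappa^2+2vx-x^2},
$$

so that $p_0=2xr$. The turning point is $\lambda_{\rm t}=v+2$.

Writing $u=-2i\theta Y'/Y$ gives $-4\theta^2Y''=QY$, and $\mathcal E_+|Y|^2$ is constant. Beyond $\lambda_{\rm t}$, the asymptotic form of $u$ makes $Y$ a pure traveling wave. The all-order WKB connection formula at a simple turning point [24] then gives, for $\lambda<\lambda_{\rm t}$,

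$$
\mathcal E_+=q\exp\left[-\frac1\theta\int_\lambda^{\lambda_{\rm t}}q\,d\lambda'\right],\qquad p=q+\theta\frac{q'}q. \tag{B1}
$$

Each term of the integral is defined as half the contour integral around $\lambda_{\rm t}$. Equivalently, one uses the antiderivative that is odd in $r$.

Regularity of $p$ at $x=0$ in Eq. (19) fixes $\delta=2\kappa\theta+\delta_2\theta^2+\cdots$ order by order. Substituting Eq. (B1) in Eq. (19), we find

$$
q=p_0-\frac{\kappa\theta}{p_0}+\theta^2q_2+\cdots,\qquad
q_2=\frac{2(p_0'/p_0)'-(p_0'/p_0)^2-\kappa^2/p_0^2-\delta_2}{2p_0}.
$$

Using $\kappa\int_\lambda^{\lambda_{\rm t}}d\lambda'/p_0=\ln[(\kappa^2+vx+\kappa r)/x]$, we obtain

$$
\ln\mathcal E_+=-\frac1\theta\int_\lambda^{\lambda_{\rm t}}p_0\,d\lambda'
+\ln\left[2r(\kappa^2+vx+\kappa r)\right]
+\theta\left[A-\frac\kappa{4x^2r^2}\right]+O(\theta^2), \tag{B2}
$$

where $dA=q_2\,d\lambda$. At $x=0$, the first term equals $-E_{\rm B}^+/T$ as given in Eq. (22), and the second equals $\ln4\kappa^3$.

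For the third term, we rewrite $q_2$ as

$$
\frac{dA}{dx}=-\frac14\frac{d^2}{dx^2}\frac1{xr}
+\frac18\left[\frac{4v}{x^2r^3}-\frac4{xr^3}+\frac1{xr^5}-\frac{4\delta_2}{xr}\right].
$$

With $\ell=\int dx/(xr)$, the required integrals are

$$
\begin{aligned}
\int\frac{dx}{xr^3}&=h+\frac\ell{\kappa^2},\qquad h\equiv\frac{1+v^2-vx}{\kappa^2r},\\
\int\frac{dx}{xr^5}&=\frac1{\kappa^2}\left[h+\frac{1+v^2-vx}{3r^3}-\frac{2v(x-v)}{3r}\right]+\frac\ell{\kappa^4},\\
\int\frac{dx}{x^2r^3}&=\frac1{\kappa^2}\left[\frac{x-v}r-\frac r{\kappa^2x}-2vh\right]-\frac{3v\ell}{\kappa^4}.
\end{aligned}
$$

The logarithmic terms cancel for $\delta_2=-(3+8v^2)/4\kappa^4$. The poles of $A$ at $x=0$ cancel those of $\kappa/4x^2r^2$, leaving

$$
\lim_{x\to0}\left[A-\frac\kappa{4x^2r^2}\right]
=-\frac{1+2v^2}{8\kappa^5}-\frac{4+21v^2+v^4}{12\kappa^5}-\frac{1+3v^2}{4\kappa^5}
=-\frac{17+66v^2+2v^4}{24\kappa^5}.
$$

The rate is determined by the minimum of Eq. (B2), which is slightly displaced from $x=0$. At $x=0$, the first term has curvature $\kappa/\theta$ in $\lambda$, and the second has slope $v/\kappa^2$. The minimum therefore lies lower by $\theta v^2/2\kappa^5$. Adding this term, dividing $\mathcal E_+$ by $2\pi$, and restoring $c$ gives Eq. (21). The prefactor is even in $v$, so $\Gamma_-/\Gamma_+=e^{2\pi I/T}$, as required.

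The correction can be checked against a known result. At $v=0$, $Y$ is the lowest resonance of an unstable quartic oscillator, whose width is proportional to $\mathcal E_+(0)|Y(0)|^2/\int|Y|^2d\lambda$. In the well, Eq. (B2) gives

$$
\ln|Y/Y(0)|^2=-\frac{\lambda^2}{2\theta}+\frac{\lambda^4}{32\theta}+\frac{3\lambda^2}{16}+\cdots,
$$

so the norm has the relative correction $9\theta/32$. The width then has the relative correction $-(17/24+9/32)\theta=-(95/72)\,T/E_{\rm B}$. This is the coefficient obtained by Bender and Wu [25].
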